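\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\zero}{\mathbf{0}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large Perfect Teleportation over Accelerated Channels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A source distributes $n$ Dirac modes to each of two accelerated users and takes no further part. It is shown that, at all accelerations, the users can teleport with fidelity exactly one, apart from an announced failure whose probability is exponentially small in $n$. Let $\gamma_A\le\gamma_B$ be their Unruh occupation numbers. If $\gamma_A\le\gamma_B/16$ or $\gamma_A\le\gamma_B^2$, the least failure probability over all source states and all local protocols with classical communication is $\gamma_B^{\,n+o(n)}$. For the remaining accelerations the optimal exponent is located within a factor $2/3$, and also within $\ln4$. For three users it is found exactly whenever all occupation numbers are at most $1/64$. The exact optimum for sources of independent pairs is obtained as well, and it is strictly worse for every choice of the two accelerations.
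\end{abstract}

\section{Introduction}

The influence of acceleration on quantum teleportation \cite{BBC} has been examined in several settings. Alsing and Milburn \cite{AM} showed that Unruh radiation lowers the fidelity. Alsing et al.\ \cite{Alsing} found that Dirac modes keep some entanglement even at infinite acceleration. Metwally \cite{Met} let both users and the information accelerate, and evaluated the standard protocol on one maximally or partially entangled pair of modes. Dai and Shi \cite{Dai} compared the four Bell states for two accelerated users. Xiao et al.\ \cite{Xiao} raised the fidelity by weak measurements. Recently Huang \cite{Huang} obtained exact bounds on the thermal activation of teleportation for one pair with one noisy mode.

A single mixed pair never allows perfect teleportation, even with postselection \cite{Kent}, although filtering can sometimes approach it with vanishing probability \cite{HHH}. With two pairs it may become possible \cite{BDSW}. Jan\'e \cite{Jane} identified the two-qubit states for which this happens and found the optimal probability for two pairs. Czechlewski et al.\ \cite{Cz} improved the yield for many pairs. Damping can also be detected by dual-rail and multi-rail encodings \cite{CY,Winnel}, or corrected up to a given order by permutation-invariant codes \cite{Ouyang,Dutta}. Recent capacity bounds \cite{Pir} concern one damping channel whose sender keeps a noiseless system and receives feedback. In the arrangement of Ref.~\cite{Met}, however, every share is noisy and nothing is sent back to the source. To our knowledge, the optimal reliability of many modes has not been determined in that arrangement.

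The present work goes beyond these results in two respects. {\it First}, the fidelity is required to be exactly one, and the failure probability is minimized over all local operations with classical communication (LOCC). For independent pairs, including those of Ref.~\cite{Met}, this gives exact exponents (Theorem~\ref{pairs}). {\it Second}, the source may prepare any state. We construct a state that beats all independent pairs at all accelerations, and that has the best possible exponent on an open range of them (Theorem~\ref{main} and Corollary~\ref{cor}). In that range the noise of the less accelerated user has no effect on the exponent.

Sec.~2 describes the accelerated channels and the two classes of source states. Sec.~3 contains a bound on all protocols, the teleportation protocol and its performance for both classes. Sec.~4 collects the results and says what remains open.

\section{Accelerated channels}

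There are $N\ge2$ users, each holding $n$ modes. For $N=2$ they are Alice ($A$) and Bob ($B$), and a third user will be called Rob. As in Ref.~\cite{Met}, we use the single-mode approximation and treat each mode as a qubit. All modes of user $i$ have the same parameter $r_i\in(0,\pi/4]$, where $\tan r_i=e^{-\pi\omega_ic/a_i}$, $a_i$ is the acceleration and $\omega_i$ the frequency. Put
\begin{equation}
\gamma_i=\sin^2r_i,\qquad \eta_i=\cos^2r_i,\qquad
E_i=-\ln\gamma_i,\qquad D_i=-\ln\sin2r_i .
\end{equation}
Thus $E_i=\ln(1+e^{2\pi\omega_ic/a_i})$ and $D_i=\ln\cosh(\pi\omega_ic/a_i)\ge0$.

It is convenient to count {\it vacancies}: $\ket1$ denotes an empty mode and $\ket0$ a filled one. This reverses the labels of Ref.~\cite{Met}. The Unruh transformation \cite{Alsing} then reads
\begin{equation}
\ket1\to\cos r_i\ket1_I\ket{\rm empty}_{II}+\sin r_i\ket0_I\ket{\rm filled}_{II},
\qquad \ket0\to\ket0_I\ket{\rm empty}_{II}.
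\end{equation}
In region $I$, each vacancy of user $i$ is therefore lost independently with probability $\gamma_i$.

Let $\sigma_\mu=\ket0\bra1$ act on mode $\mu$, and let $\sigma^z=\prod_{\mu\in z}\sigma_\mu$ for a set $z$ of modes. These operators commute, $\sigma_\mu^2=0$, and they span an algebra $\mathcal A$. The basis state with vacancies exactly on the set $y$ is $\ket y$, and $\ket\zero$ has no vacancy. A source state $\Psi$ becomes
\begin{equation}\label{rho}
\rho=\sum_z\gamma^z\,\Delta\sigma^z\ket\Psi\bra\Psi\sigma^{z\dagger}\Delta,
\qquad {\rm supp}\,\rho=\Delta\mathcal A\Psi .
\end{equation}
Here $\gamma^z$ is the product of the $\gamma$'s of the modes in $z$, and $\Delta=\bigotimes_i\Delta_i$, where $\Delta_i$ acts as ${\rm diag}(1,\sqrt{\eta_i})$ on each mode of user $i$.

\subsection*{Independent pairs}

Let $N=2$ and let $\Psi$ be a product of pure two-mode states $\psi_\mu$, each shared by Alice and Bob. We call a pair {\it useful} if
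\begin{equation}\label{useful}
\psi_\mu=\alpha_\mu\ket{10}+\beta_\mu\ket{01}+\zeta_\mu\ket{00},
\qquad\alpha_\mu\beta_\mu\ne0 .
\end{equation}
Such a pair satisfies
\begin{equation}\label{pairrel}
\beta_\mu\sigma_{A\mu}\psi_\mu=\alpha_\mu\sigma_{B\mu}\psi_\mu,
\qquad \sigma_{A\mu}\sigma_{B\mu}\psi_\mu=0 .
\end{equation}
Any other pair gives an accelerated state whose support is a tensor product of local subspaces. Indeed, if $\langle11|\psi\rangle\ne0$, the vectors $\psi$, $\sigma_A\psi$, $\sigma_B\psi$ and $\sigma_A\sigma_B\psi$ are linearly independent, so the support is the whole space. In the remaining case $\psi$ is a product state, and so is its image.

\subsection*{Correlated modes}

We now construct a state that can carry a vacancy in nearly every mode and still obeys relations similar to (\ref{pairrel}). Fix numbers $\kappa_i\in[0,\frac12]$ and a large integer $m$, and put
\[
t=\lceil\sqrt m\rceil,\qquad J=\lfloor Nm/(2t)\rfloor,\qquad
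\ell_i=\lfloor(1-2\kappa_i)m/2\rfloor .
\]
User $i$ has two disjoint sets of {\it signal modes}: $P_i$ of size $\lfloor\kappa_im\rfloor$ and $Q_i$ of size $2\ell_i$. Number the modes of $Q_i$ and define
\begin{equation}
\Omega_i=\sigma_1\sigma_2+\sigma_3\sigma_4+\dots+\sigma_{2\ell_i-1}\sigma_{2\ell_i}.
\end{equation}

The other modes form {\it registers}. A register comes with a list of polynomials $F_g$ in the signal $\sigma$'s and a matching list of polynomials $R_g$ in its own $\sigma$'s. It also has operators $G_0=1,G_1,\dots,G_J$, which are polynomials in the signal $\sigma$'s and its own $\sigma^\dagger$'s. With $G_{-1}=0$, we require
\begin{equation}\label{reg}
R_gG_s=F_gG_{s-1}\qquad(0\le s\le J)
\end{equation}
on all vectors in which this register has no vacancy. Two kinds are used.

{\it Slot register.} For any finite list $(F_g)$, take $J$ equal groups of modes, called slots. In each slot, assign to the labels $g$ distinct subsets of one common positive even size. Let $\tau_{l,g}$ be the product of the $\sigma$'s on the subset of $g$ in slot $l$. Define
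\begin{equation}
R_g=\sum_{l=1}^J\tau_{l,g},\qquad
G_s=\frac{(J-s)!}{J!}\sum_{l_1<\dots<l_s}\ \sum_{g_1,\dots,g_s}\ \prod_{j=1}^sF_{g_j}\tau^\dagger_{l_j,g_j}.
\end{equation}
We have $\tau_{l,g}\ket\zero=0$ and $\tau_{l,g}\tau_{l,g'}^\dagger\ket\zero=\delta_{gg'}\ket\zero$, so $R_g$ clears one slot carrying the label $g$. Each configuration of $s-1$ slots arises in $J-s+1$ ways, which proves (\ref{reg}).

{\it Mirror register.} Take one new mode $\mu'$ for each $\mu\in P_i$. The labels are the sets $T\subset P_i$ with $|T|=2t$, and
\begin{equation}
F_T=\sigma^T,\qquad R_T=\prod_{\mu\in T}\sigma_{\mu'},\qquad
G_s=\sum_{U\subset P_i,\ |U|=2ts}\ \prod_{\mu\in U}\sigma_{\mu'}^\dagger\sigma_\mu .
\end{equation}
Only the sets $U\supset T$ contribute to $R_TG_s$, and only the sets disjoint from $T$ contribute to $F_TG_{s-1}$. The map $U\mapsto U\setminus T$ matches these terms, which proves (\ref{reg}).

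User $i$ receives three registers, with user indices taken modulo $N$:
\begin{enumerate}
\item the mirror register of $P_i$;
\item a slot register for the single polynomial $\Omega_i^t$;
\item a slot register for the monomials $\sigma^u$, where $u$ runs over the two-element sets of signal modes {\it of user $i-1$}. We write $H_{i,u}$ for its $R_u$ and $\Gamma_{i,s}$ for its $G_s$.
\end{enumerate}
There are at most $m^2$ labels in each slot register, so a slot needs $O(\log m)$ modes. Each user therefore has
\begin{equation}\label{count}
2|P_i|+|Q_i|+O(J\log m)=m+O(\sqrt m\log m)
\end{equation}
modes. Idle modes in the state $\ket0$ are added to make these numbers equal.

The $2N$ registers of the first two kinds are called {\it counters}. Denote their operators by $G^{(1)}_s,\dots,G_s^{(2N)}$ and put
\[
\Phi_s=\sum_{s_1+\dots+s_{2N}=s}G^{(1)}_{s_1}\cdots G^{(2N)}_{s_{2N}} .
\]
Let $\ket X$ have a vacancy in every signal mode and nowhere else. For $\epsilon>0$ the source prepares, up to normalization,
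\begin{equation}\label{state}
\Psi_\epsilon=\sum_{s=0}^J\epsilon^s\,\Phi_s\,\Gamma_{1,s}\cdots\Gamma_{N,s}\ket X .
\end{equation}

\begin{lemma}\label{rel}
For each $i$ let $u_i$ be a two-element set of signal modes of user $i$. Let $(F,R)$ be one of the matching pairs $(F_g,R_g)$ of any counter. Then
\begin{align}
\sigma^{u_i}H_{i+1,u_i}\Psi_\epsilon&=0,\label{rel1}\\
R\prod_iH_{i+1,u_i}\,\Psi_\epsilon&=\epsilon\,F\prod_i\sigma^{u_i}\,\Psi_\epsilon .\label{rel2}
\end{align}
\end{lemma}

\begin{proof}
Operators belonging to different registers commute with each other and with the signal $\sigma$'s. By (\ref{reg}), $H_{i+1,u_i}$ replaces $\Gamma_{i+1,s}$ in (\ref{state}) by $\sigma^{u_i}\Gamma_{i+1,s-1}$. Since $(\sigma^{u_i})^2=0$, Eq.~(\ref{rel1}) follows.

In the same way $R$ replaces $\Phi_s$ by $F\Phi_{s-1}$. The left side of (\ref{rel2}) thus equals the right side without its term $s=J$. That term contains $F\Phi_J$, which is homogeneous of degree $2t(J+1)>Nm$ in the signal $\sigma$'s. There are at most $Nm$ signal modes, so it vanishes.
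\end{proof}

Eq.~(\ref{rel1}) says that an entry in the third register of a user certifies the absence of vacancies in two modes of the neighbour. The counters use up $2t$ vacancies for each entry. This limits the number of entries to $J$ and keeps the third register small.

We also need the following form of the hard Lefschetz property. Its proof is the standard one through $\mathfrak{sl}_2$; see, for example, Ref.~\cite{Proctor}.

\begin{lemma}\label{lef}
If $y\subset Q_i$ and $|y|\ge\ell_i+t$, then $\sigma^y=\Omega_i^tY$ for some polynomial $Y$ in the $\sigma$'s of $Q_i$.
\end{lemma}

\begin{proof}
On the space spanned by $1,\sigma_1,\sigma_2,\sigma_1\sigma_2$, multiplication by $\sigma_1\sigma_2$ is the raising operator of a representation of $\mathfrak{sl}_2$. This representation consists of the doublet $\{1,\sigma_1\sigma_2\}$ and two singlets. In the tensor product of $\ell_i$ such spaces the raising operator is multiplication by $\Omega_i$, and degree $d$ corresponds to weight $w=d-\ell_i$. Let $w\ge t$. Every irreducible component containing the weight $w$ also contains $w-2t\ge-w$. Hence $\Omega_i^t$ maps the weight space $w-2t$ onto the weight space $w$.
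\end{proof}

\section{Teleportation}

After the distribution, the users apply LOCC with two-way communication among themselves. They either announce failure or obtain {\it exactly} $k$ copies of the GHZ state $(\ket{0\dots0}+\ket{1\dots1})/\sqrt2$. Let $f_k(n)$ be the infimum of the failure probability over all source states and all such protocols. Throughout, $k\ge1$ may depend on $n$, with $k=o(n)$.

For $N=2$ the target states are Bell pairs, and $f_k(n)$ is also the least failure probability for teleporting $k$ qubits perfectly. One direction is the protocol of Ref.~\cite{BBC}. For the other, Alice teleports halves of Bell pairs that she has prepared. For $N=3$, any user can turn a GHZ state into a Bell pair between the other two by measuring in the basis $\ket0\pm\ket1$.

\subsection*{A bound on all protocols}

The next lemma extends to arbitrary sources an argument that Jan\'e \cite{Jane} gave for two pairs.

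\begin{lemma}\label{conv}
Let $\rho$ be the state (\ref{rho}) and let $\rho_i$ be its marginal for user $i$. Every protocol fails with probability at least $\bra\zero\rho_i\ket\zero$. The same holds for $\rho\otimes\rho'$ if ${\rm supp}\,\rho'=\mathcal U\otimes\mathcal V$, where user $i$ holds $\mathcal V$ and the others hold $\mathcal U$.
\end{lemma}

\begin{proof}
The successful part of the protocol has Kraus operators $A\otimes B$, where $B$ acts on user $i$ and $A$ on the others. Omit those that occur with probability zero. Each remaining one maps $\Delta\mathcal A\Psi\otimes\mathcal U\otimes\mathcal V$ into the line spanned by the target state, which is entangled across this cut.

Fix one such operator. There are $\chi\in\mathcal A\Psi$ and $\phi\in\mathcal U$ such that the map $A'=A\bigl((\bigotimes_{j\ne i}\Delta_j)(\cdot)\otimes\phi\bigr)$ satisfies $(A'\otimes1)\chi\ne0$. Expand $\chi=\sum_y\chi_y\otimes\ket y$ in the basis of user $i$, and choose $y$ maximal under inclusion with $A'\chi_y\ne0$. By maximality, for every $\phi'\in\mathcal V$,
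\[
(A\otimes B)(\Delta\sigma^y\chi\otimes\phi\otimes\phi')=A'\chi_y\otimes B(\ket\zero\otimes\phi').
\]
The right side is a product vector. It is also a multiple of the target, because $\sigma^y\chi\in\mathcal A\Psi$. So it is zero, and $B$ annihilates $\ket\zero\otimes\mathcal V$.

Let $\Pi$ be the projector of user $i$ on that subspace. The operator $S=\sum A^\dagger A\otimes B^\dagger B$ satisfies $0\le S\le1$ and $S\Pi=0$. Hence $S\le1-\Pi$, which is the assertion.
\end{proof}

A user loses all vacancies with probability at least $\gamma_i^n$. Moreover, a protocol that is exact for a mixed source is exact for each of its pure components, and its failure probability is the average of theirs. Therefore
\begin{equation}\label{lower}
f_k(n)\ge e^{-nE},\qquad E=\min_iE_i .
\end{equation}

\subsection*{The protocol}

The source emits $L$ blocks, each in the same pure state $\Psi$. A {\it pattern} $y=(y_1,\dots,y_N)$ lists the vacancies of the users in one block. We call it {\it purifiable} if there are a number $\lambda\ne0$ and polynomials $b_i$ in the $\sigma$'s of user $i$ such that
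\begin{equation}\label{pur}
\prod_ib_i\,\Psi=\lambda\prod_i\sigma^{y_i}\,\Psi,\qquad
\prod_{i\in I}b_i\prod_{i\notin I}\sigma^{y_i}\,\Psi=0
\end{equation}
for every nonempty proper subset $I$ of the users. Fix one such choice for each purifiable pattern. For small $\delta,\theta>0$ the users proceed as follows.

\begin{enumerate}
\item[(a)] In each block, each user measures the positions of the vacancies slightly unsharply and announces the outcome $y_i$. With $d$ the local dimension of a block, the measurement operators are
\[
M_{y_i}=\sqrt{1-\delta}\,\ket{y_i}\bra{y_i}+\sqrt{\tfrac{\delta}{d-1}}\,\bigl(1-\ket{y_i}\bra{y_i}\bigr).
\]
They are invertible and their squares sum to $1$.

\item[(b)] If the announced pattern is purifiable, user $i$ applies the filter $W_i/\|W_i\|$ with a qubit as output, where
\[
W_i=\ket0\bra{y_i}+\theta\,\ket1\bra\zero\,b_i\Delta_i^{-1}M_{y_i}^{-1}.
\]
The block is kept if all filters succeed. All other blocks are discarded.

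\item[(c)] If enough blocks are kept, the users concentrate them into $k$ GHZ states, as described in the proof below, and then teleport. Otherwise they announce failure.
\end{enumerate}

\begin{lemma}\label{prot}
Let $q$ be the probability that a sharp measurement of the vacancies in one accelerated block gives a pattern that is not purifiable. For every $q'\in(q,1)$ and $k=o(L)$, the protocol can be made to fail with probability at most $(q')^Le^{o(L)}$.
\end{lemma}

\begin{proof}
For a purifiable pattern,
\[
W_iM_{y_i}\Delta_i=\sqrt{1-\delta}\,\eta_i^{|y_i|/2}\ket0\bra\zero\sigma^{y_i}+\theta\,\ket1\bra\zero b_i .
\]
Apply the product of these operators to $\sigma^z\Psi$. Since $\sigma^z$ commutes with $b_i$ and $\sigma^{y_i}$, Eq.~(\ref{pur}) gives
\begin{equation}\label{out}
\bra y\sigma^z\ket\Psi\,\Bigl[(1-\delta)^{N/2}\prod_i\eta_i^{|y_i|/2}\,\ket{0\dots0}+\lambda\theta^N\ket{1\dots1}\Bigr].
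\end{equation}
The bracket does not depend on $z$. By (\ref{rho}), a kept block is therefore in a known {\it pure} entangled state.

The first term of (\ref{out}) shows that the block is kept with pattern $y$ with probability at least
\[
(1-\delta)^N\bra y\rho\ket y\prod_i\|W_i\|^{-2}.
\]
For fixed $\delta$, $\|W_i\|\to1$ as $\theta\to0$. Choosing first $\delta$ and then $\theta$ small makes the probability of discarding a block at most $q'$. There are finitely many patterns, so both weights of the normalized state (\ref{out}) are at least some $h>0$ independent of $L$.

Step (c) is Nielsen's deterministic conversion \cite{Nielsen}, which takes the following form here. Put $K=\lceil k/h\rceil$. After local phase corrections, $K$ kept blocks are in a state $\sum_x\sqrt{w(x)}\ket x^{\otimes N}$ with $x\in\{0,1\}^K$ and $0<w(x)\le(1-h)^K\le2^{-k}$. The extreme points of the set of distributions bounded by $2^{-k}$ are the uniform distributions on sets $C$ of size $2^k$. So $w(x)=2^{-k}\sum_{C\ni x}v_C$ for some probability distribution $(v_C)$. One user measures with the operators
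\[
\sum_{x\in C}\sqrt{2^{-k}v_C/w(x)}\,\ket x\bra x
\]
and announces $C$. Every outcome leaves $2^{-k/2}\sum_{x\in C}\ket x^{\otimes N}$, which is $k$ GHZ states up to relabelling.

The protocol fails only if fewer than $K$ blocks are kept. This has probability at most $\binom LK(q')^{L-K}$, and $K=o(L)$.
\end{proof}

We now apply the protocol to the two classes of Sec.~2.

\subsection*{The source emits independent pairs}

\begin{theorem}\label{pairs}
Let $N=2$.
\begin{enumerate}
\item[(i)] For $n$ copies of a useful pair (\ref{useful}), the least failure probability over all LOCC protocols is
\[
\bigl(1-\min\{|\alpha|^2\eta_A,\,|\beta|^2\eta_B\}\bigr)^{n+o(n)} .
\]
For $n$ copies of any other pure pair it is $1$.
\item[(ii)] Over all products of $n$ two-mode states, equal or not and pure or mixed, the least failure probability is $e^{-nE_{\rm pair}+o(n)}$, where
\[
E_{\rm pair}=\frac{E_AE_B}{E_A+E_B}.
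\]
\end{enumerate}
\end{theorem}

\begin{proof}
For a product of pure pairs define
\[
q_A=\prod_\mu(1-|\alpha_\mu|^2\eta_A),\qquad q_B=\prod_\mu(1-|\beta_\mu|^2\eta_B),
\]
with $\mu$ running over the useful pairs. Apply Lemma~\ref{conv} with the other pairs as $\rho'$. It shows that the failure probability is at least $\max\{q_A,q_B\}$, which is $1$ if there is no useful pair.

Now take a block of $m$ useful pairs and a pattern of nonzero probability in which both users have a vacancy. Choose $\mu\in y_A$ and $\nu\in y_B$, which necessarily belong to different pairs. By (\ref{pairrel}), the polynomials
\[
b_A=\sigma_{A\nu}\sigma^{y_A\setminus\{\mu\}},\qquad b_B=\sigma_{B\mu}\sigma^{y_B\setminus\{\nu\}}
\]
satisfy (\ref{pur}) with $\lambda=\alpha_\nu\beta_\mu/(\beta_\nu\alpha_\mu)$. This is the two-pair purification of Ref.~\cite{BDSW}, with the pairs selected after step (a). Hence $q\le q_A+q_B$. Lemma~\ref{prot}, with $L\to\infty$ and then $m\to\infty$, proves (i).

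For the lower bound in (ii) it suffices to take pure pairs. The weighted inequality of arithmetic and geometric means gives $1-x\eta=(1-x)+x\gamma\ge\gamma^x$ for $0\le x\le1$. So
\[
q_A\ge e^{-E_A\sum|\alpha_\mu|^2},\qquad q_B\ge e^{-E_B\sum|\beta_\mu|^2}.
\]
The two sums add up to at most $n$, and therefore $\max\{q_A,q_B\}\ge e^{-nE_{\rm pair}}$. To attain this exponent, let $|\alpha_\mu|\to1$ in $\lfloor mE_B/(E_A+E_B)\rfloor$ pairs of a block and $|\beta_\mu|\to1$ in the rest. Then $q_A+q_B$ can be made at most $e^{-mE_{\rm pair}+O(1)}$, and Lemma~\ref{prot} applies again.
\end{proof}

This settles the exponent for the channels of Ref.~\cite{Met}. The maximally entangled one, with parameter $p=0$, is a singlet, and its optimal failure probability is $[(1+\max_i\gamma_i)/2]^{n+o(n)}$. For $p>0$ the state has weight $(1-\sqrt{1-p^2})/4>0$ on two vacancies. No number of copies of it allows perfect teleportation.

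\subsection*{The source emits correlated modes}

\begin{theorem}\label{main}
For any $N\ge2$ and any accelerations,
\begin{equation}
e^{-nE}\le f_k(n)\le e^{-n\mathcal E+o(n)},
\end{equation}
where $E=\min_iE_i$ and
\begin{equation}\label{calE}
\mathcal E=\max_{0\le\kappa_i\le1/2}\ \min\Bigl\{\min_i(1-\kappa_i)E_i,\ \sum_i\bigl[\kappa_iE_i+(1-2\kappa_i)D_i\bigr]\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
The first inequality is (\ref{lower}). For the second we use the block state (\ref{state}) with maximizing $\kappa_i$. Consider patterns whose vacancies all lie in signal modes. Call user $i$ {\it rich} if
\[
|y_i\cap P_i|\ge2t+2\qquad\hbox{or}\qquad|y_i\cap Q_i|\ge\ell_i+t+2 .
\]
We claim that, for every $\epsilon>0$, such a pattern is purifiable if each user has at least two vacancies and at least one user is rich.

Choose two-element sets $u_i\subset y_i$, and let $j$ be rich. Then $\sigma^{y_j\setminus u_j}=FY$, where $(F,R)$ is a matching pair of a counter of user $j$ and $Y$ is a polynomial in that user's signal $\sigma$'s. In the first case take $F=\sigma^T$ with $T\subset(y_j\setminus u_j)\cap P_j$. In the second take $F=\Omega_j^t$, by Lemma~\ref{lef}. Define the local polynomials
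\[
b_j=H_{j,u_{j-1}}RY,\qquad b_i=H_{i,u_{i-1}}\sigma^{y_i\setminus u_i}\quad(i\ne j).
\]
The first relation in (\ref{pur}) follows from (\ref{rel2}), with $\lambda=\epsilon$. If $I$ is nonempty and proper, there is an $i\notin I$ with $i+1\in I$. The product in the second relation then has the factor $\sigma^{u_i}H_{i+1,u_i}$, and it annihilates $\Psi_\epsilon$ by (\ref{rel1}). This proves the claim.

As $\epsilon\to0$, the normalized state tends to $\ket X$. The distribution of the pattern thus tends to the one in which each signal mode of user $i$ holds a vacancy independently with probability $\eta_i$, and no other mode holds one. We estimate the exceptional patterns in this limit.

If at most $s$ out of $w\le m$ vacancies survive, some $w-s$ of them are all lost. The probability of this is at most $(m/\gamma_i)^s\gamma_i^w$, a bound that is trivially true for $s>w$ too. Consequently
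\begin{align*}
\Pr[\,|y_i|\le1\,]&\le e^{-m(1-\kappa_i)E_i+o(m)},\\
\Pr[\,|y_i\cap P_i|\le2t+1\,]&\le e^{-m\kappa_iE_i+o(m)} .
\end{align*}
Since $\gamma_i\le\eta_i$, Markov's inequality for the variable $(\gamma_i/\eta_i)^{|y_i\cap Q_i|}$, whose mean is $(2\gamma_i)^{2\ell_i}$, gives
\[
\Pr[\,|y_i\cap Q_i|\le\ell_i+t+1\,]\le(\eta_i/\gamma_i)^{t+1}(4\gamma_i\eta_i)^{\ell_i}
=e^{-m(1-2\kappa_i)D_i+o(m)} .
\]
The events concerning the $2N$ sets $P_i,Q_i$ are independent, and no user is rich only if all of them occur. For each $m$ we can therefore choose $\epsilon>0$ so small that
\[
q\le\sum_ie^{-m(1-\kappa_i)E_i+o(m)}+e^{-m\sum_i[\kappa_iE_i+(1-2\kappa_i)D_i]+o(m)}
=e^{-m\mathcal E+o(m)} .
\]
By (\ref{count}), a block takes $m+o(m)$ modes from each user. Lemma~\ref{prot} now gives
\[
\liminf_{n\to\infty}\Bigl(-\frac1n\ln f_k(n)\Bigr)\ge\frac{m\mathcal E-o(m)}{m+o(m)} ,
\]
and we let $m\to\infty$.
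\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] Let $N=2$ and $\gamma_A\le\gamma_B$. If $\gamma_A\le\gamma_B/16$ or $\gamma_A\le\gamma_B^2$, then
\[
f_k(n)=\gamma_B^{\,n+o(n)} .
\]
\item[(ii)] For any $N$, if $\prod_i\sin2r_i\le\max_i\gamma_i$, then $f_k(n)=(\max_i\gamma_i)^{n+o(n)}$. This holds whenever $N\ge3$ and all $\gamma_i\le1/64$.
\item[(iii)] At all accelerations, $\mathcal E\ge\frac N{N+1}E$ and $\mathcal E\ge E-\ln4$.
\item[(iv)] For $N=2$ and all accelerations, $\mathcal E>E_{\rm pair}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Taking all $\kappa_i=0$ gives $\mathcal E\ge\min\{E,\sum_iD_i\}$. Also $D_i\ge E_i/2-\ln2$, because $\sin2r_i\le2\sqrt{\gamma_i}$. These two facts prove (ii), the first case of (i) and the second bound in (iii). The second case of (i) follows with $\kappa_A=\frac12$ and $\kappa_B=0$. The first bound in (iii) follows with all $\kappa_i=1/(N+1)$.

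For (iv), let $E_A\ge E_B$. If $E_A\ge2E_B$, then $\mathcal E=E_B>E_{\rm pair}$. Otherwise $E_{\rm pair}<\frac23E_B\le\mathcal E$.
\end{proof}

For a common frequency $\omega$, the condition $\gamma_A\le\gamma_B/16$ holds as soon as
\[
2\pi\omega c\,(1/a_A-1/a_B)\ge\ln32 .
\]
So for any two different accelerations the optimal exponent is known exactly at all sufficiently high frequencies.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
$(\gamma_A,\gamma_B)$ & $(\frac12,\frac12)$ & $(\frac14,\frac12)$ & $(\gamma,\gamma)$, $\gamma\to0$\\
\hline
Singlets, two at a time \cite{BDSW,Jane} & $\frac12\ln\frac87$ & $\frac12\ln\frac{16}{13}$ & $\frac12\ln2$\\
Dual-rail Bell pairs \cite{CY} & $\frac12\ln\frac43$ & $\frac12\ln\frac85$ & $\frac12(E-\ln2)$\\
Singlets, best protocol & $\ln\frac43$ & $\ln\frac43$ & $\ln2$\\
Best independent pairs & $\frac12\ln2$ & $\frac23\ln2$ & $\frac12E$\\
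State (\ref{state}), at least & $\frac23\ln2$ & $\ln2$ & $E-\ln4$\\
Any source, at most & $\ln2$ & $\ln2$ & $E$\\
\hline
\end{tabular}
\caption{Failure exponents per mode for two users. The first two schemes make $n/2$ independent attempts, with success probabilities $\eta_A\eta_B/2$ and $\eta_A\eta_B$ respectively. Terms vanishing with $\gamma$ are omitted in the last column.}
\label{tab}
\end{table}

Table~\ref{tab} compares the exponents. For small equal accelerations the correlated state nearly doubles the exponent of both dual-rail encoding and the best independent pairs. The first two columns have $\gamma_B=\frac12$, which is infinite acceleration. Bob's channel then has zero quantum capacity \cite{GF}, so the result cannot come from protecting each half of a Bell pair with an ordinary quantum code.

The protocol treats accelerated and non-accelerated information alike. On success Bob receives exactly the state that Alice holds, pure or mixed, although noise that it suffered beforehand is not undone. On failure her state has not been touched. Nor is anything gained by raising one user's acceleration to match the other's. Extra damping can be applied locally, so $f_k(n)$ is nondecreasing in each $r_i$.

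\section{Conclusion}

Teleportation between accelerated users can be made perfect, with an exponentially small probability of an announced failure and with no help from the source after the distribution. For independent pairs the best exponent is $E_AE_B/(E_A+E_B)$. It is approached by weakly entangled pairs, whereas the standard protocol of Ref.~\cite{Met} favours maximal entanglement.

Correlations between the modes always do better. They reach the upper limit $\min_iE_i$ for two users whose accelerations differ enough, and for three or more users whose accelerations are small enough, even if equal.

Two questions are not settled here. For two users with similar accelerations, the optimal exponent is only shown to lie between $\mathcal E\ge\max\{\frac23E,\,E-\ln4\}$ and $E$. If failure may not be announced, the protocol has fidelity at least $1-e^{-n\mathcal E+o(n)}$ for every input, but Lemma~\ref{conv} does not show that this is optimal. All exponents are asymptotic statements within the single-mode qubit model, and the number of modes needed to approach them may be very large.

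\end{document}
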